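\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand\C{\mathbb C}
\newcommand\DD{\mathbb D}
\newcommand\eps{\varepsilon}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}
\def\dist{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[The Gehring-Hayman inequality and strong pseudoconvexity]{The Gehring-Hayman inequality and strong pseudoconvexity: optimal regularity and the sharp boundary constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a bounded $\mathcal C^2$-smooth domain in $\C^n$, $n\ge2$, is strongly pseudoconvex if and only if every curve from $z$ to $w$ which minimizes Kobayashi length up to $\eta\le1$ has Euclidean length $O(|z-w|+\eta)$. For geodesics, the best asymptotic constant is $\pi/2$ at every boundary point. The inequality persists for strongly convex domains of class $\mathcal C^{1,1}$. It can fail for strongly pseudoconvex domains of that class, and for strongly convex domains of any lower regularity.
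\end{abstract}

\maketitle

\section{Introduction and motivation}

A theorem of Gehring and Hayman \cite{GH} says that, in a simply connected proper subdomain of the plane, hyperbolic geodesics minimize the Euclidean length $l$ up to an absolute factor. For a bounded domain $D\subset\C^n$, the role of the hyperbolic metric is played by the Kobayashi-Royden metric
$$\kappa_D(z;X)=\inf\{|\alpha|:\exists\varphi\in\mathcal O(\DD,D),\ \varphi(0)=z,\ \alpha\varphi'(0)=X\}$$
and its integrated form, the Kobayashi distance $k_D$.

The first estimates for a geodesic $\gamma$ from $z$ to $w$ bounded $l(\gamma)$ by a fractional power of $|z-w|$, see \cite{LWZ,NO}. Kosi\'nski, Nikolov and Thomas \cite{KNT} obtained the linear bound $l(\gamma)\le C|z-w|$ in strongly pseudoconvex domains of class $\mathcal C^{2,\alpha}$, $\alpha>0$. Their proof uses the $\mathcal C^1$ regularity of complex geodesics up to the boundary, which is not available for $\alpha=0$. They asked whether less smoothness suffices, whether pseudoconvexity is needed, and whether there is a universal constant. The case of general strongly pseudoconvex domains is listed as open in \cite{NT}.

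Geodesics need not exist, and by \cite[Theorem 1.5]{GW} the linear bound fails for quasi-geodesics even in the ball. We therefore allow an additive error. A curve from $z$ to $w$ is an \emph{$\eta$-geodesic} if its length in the metric space $(D,k_D)$ is at most $k_D(z,w)+\eta$. This includes the absolutely continuous curves with $\int\kappa_D(\gamma;\gamma')\le k_D(z,w)+\eta$. Geodesics correspond to $\eta=0$, and subarcs of $\eta$-geodesics are $\eta$-geodesics.

\begin{theorem}\label{thm:main}
A bounded domain $D\subset\C^n$, $n\ge2$, with $\mathcal C^2$-smooth boundary is strongly pseudoconvex if and only if there is $C>0$ such that
\begin{equation}\label{GH}
l(\gamma)\le C(|z-w|+\eta)
\end{equation}
for all $z,w\in D$, all $\eta\in[0,1]$ and all $\eta$-geodesics $\gamma$ from $z$ to $w$.
\end{theorem}

Taking $\eta=0$ gives the theorem of \cite{KNT} for $\mathcal C^2$ boundaries. The estimate is in fact local, and needs a little less. Call $p_0\in\partial D$ \emph{strongly convexifiable} if $\partial D$ is $\mathcal C^{1,1}$-smooth near $p_0$ and, in suitable local holomorphic coordinates,
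$$\re\langle x-p,n_p\rangle\ge c|x-p|^2\quad\text{for } x\in D,\ p\in\partial D\text{ near }p_0.$$
Here $c>0$ and $n_p$ is the inner unit normal. By Narasimhan's lemma, $\mathcal C^2$-smooth strongly pseudoconvex points have this property.

\begin{theorem}\label{thm:local}
If $p_0$ is a strongly convexifiable boundary point of a bounded domain $D$, then \eqref{GH} holds for $z,w$ near $p_0$. If all boundary points are strongly convexifiable, then \eqref{GH} holds throughout $D$.
\end{theorem}

No constant works for all domains. Indeed, for a small fixed $\eps>0$, the image of the unit ball under $(z_1,z_2)\mapsto(z_1/M,z_2+\eps z_1^2)$ is strongly convex. Its geodesic $(t/M,\eps t^2)$, $|t|\le1/2$, has length at least $\eps/2$ and endpoints $1/M$ apart. At the boundary, however, the constant of the disc reappears.

\begin{theorem}\label{thm:sharp}
Let $p_0$ be a $\mathcal C^2$-smooth strongly pseudoconvex boundary point of a bounded domain $D$. For $z\ne w$ let $\gamma_{z,w}$ be any $\eta$-geodesic from $z$ to $w$, where $\eta=o(|z-w|)$ as $z,w\to p_0$. Then
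$$\limsup_{z,w\to p_0}\frac{l(\gamma_{z,w})}{|z-w|}=\frac\pi2.$$
\end{theorem}

Parts (a), (b), (c) of the next result show that the regularity assumed in Theorems \ref{thm:main}, \ref{thm:local}, \ref{thm:sharp}, respectively, cannot be lowered, even for $\eta=0$. A function $\rho$ is called strongly convex (strictly plurisubharmonic) if $\rho-c|z|^2$ is convex (plurisubharmonic) for some $c>0$.

\begin{theorem}\label{thm:ex}
In each of the following cases there are a bounded domain in $\C^2$ with defining function $\rho$, and geodesics $\gamma_j$ whose endpoints $z_j\ne w_j$ tend to one boundary point, with the stated properties.
\begin{enumerate}
\item[(a)] $\rho\in\mathcal C^{1,1}$ is strictly plurisubharmonic and $l(\gamma_j)\ge\frac12|z_j-w_j|^{1/2}$.
\item[(b)] $\rho\in\mathcal C^{1,\omega}$ is strongly convex and $l(\gamma_j)/|z_j-w_j|\to\infty$. Here $\omega$ is any given modulus of continuity with $\omega(t)/t\to\infty$ as $t\to0$.
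\item[(c)] $\rho\in\mathcal C^{1,1}$ is strongly convex and $l(\gamma_j)\ge M|z_j-w_j|$, where $M$ is any given number.
\end{enumerate}
\end{theorem}

The converse part of Theorem \ref{thm:main} uses $\eta>0$. We do not characterize the domains in which \eqref{GH} holds for exact geodesics alone.

Our proofs use no regularity of complex geodesics. We compare $D$ with inner and outer tangent balls, a method going back to Graham \cite{Gr} and applied to distances in \cite{NT}. The main point is that the Euclidean length of a curve is controlled by the Kobayashi length lost when the curve is projected to a supporting half-plane, and that the inner balls bound this loss with just enough precision.

\section{Tangent balls and localization}\label{sec:balls}

We write $f\lesssim g$ if $f\le Cg$ with a uniform constant, and $f\simeq g$ if $f\lesssim g\lesssim f$. We shall use the following standard fact: if a continuous field of seminorms $F$ satisfies $F\le\kappa_D$ on an open subset of a bounded domain $D$, then the $F$-length of a curve in that subset does not exceed its $k_D$-length. In particular, Euclidean length is $\lesssim$ $k_D$-length.

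For $\lambda\ge0$ put
$$\beta_\lambda(\zeta)=2\re\zeta_1-\lambda|\zeta|^2,\qquad B_\lambda=\{\beta_\lambda>0\}.$$
Thus $B_0$ is a half-space, and for $\lambda>0$ the map $\zeta\mapsto e_1-\lambda\zeta$ sends $B_\lambda$ onto the unit ball. Hence
\begin{gather}
\kappa_{B_\lambda}(\zeta;X)^2=\frac{|\langle X,e_1-\lambda\zeta\rangle|^2}{\beta_\lambda(\zeta)^2}+\frac{\lambda|X|^2}{\beta_\lambda(\zeta)},\label{kball}\\
S_\lambda(a,b):=\sinh^2k_{B_\lambda}(a,b)=\frac{|\langle a-b,e_1-\lambda a\rangle|^2}{\beta_\lambda(a)\beta_\lambda(b)}+\frac{\lambda|a-b|^2}{\beta_\lambda(b)}.\label{Sball}
\end{gather}
Let $u=\re\zeta_1$ and $\beta=\beta_\lambda(\zeta)$. Since $|X_1|\le|\langle X,e_1-\lambda\zeta\rangle|+\lambda|\zeta||X|$, the Cauchy-Schwarz inequality gives
$$|X_1|^2\le(\beta^2+2\lambda\beta|\zeta|^2)\Big(\kappa_{B_\lambda}(\zeta;X)^2-\frac{\lambda|X|^2}{2\beta}\Big).$$
The first factor is at most $4u^2$, and $\beta\le2u$, so
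\begin{equation}\label{gain}
4\kappa_{B_\lambda}(\zeta;X)^2\ge\frac{|X_1|^2}{u^2}+\frac{\lambda|X|^2}{u}.
\end{equation}

Next we measure the effect of a change of radius.

\begin{lemma}\label{lem:radius}
Let $1\le\mu\le K$, $0\le\lambda\le\mu$ and $0<\delta\le h\le1$. Suppose that
$$|a|\le K\delta,\quad\beta_\mu(a)\ge\delta/K,\quad|b_1|\le Kh,\quad\beta_\mu(b)\ge h/K.$$
Then, with constants depending only on $K$,
$$S_\mu(a,b)\lesssim\frac{\min(|a-b|,h)^2}{\delta h},\qquad S_\mu(a,b)-S_\lambda(a,b)\lesssim(\mu-\lambda)\frac{|a-b|^2}{\delta}.$$
\end{lemma}

\begin{proof}
Put $s=|a-b|$. As $|b|^2\le2|b_1|$, we have $s^2\lesssim h$. For $0\le\nu\le\mu$, the quantity $N=\langle a-b,e_1-\nu a\rangle$ satisfies $|N|\lesssim\min(s,h)$ and $|\partial_\nu N|\lesssim s\delta$. The first estimate now follows from \eqref{Sball}. Moreover,
$$\frac{|a|^2}{\beta_\nu(a)}\lesssim\delta,\qquad\frac{|b|^2}{\beta_\nu(b)}\lesssim\min\Big(1,\delta+\frac{s^2}h\Big).$$
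Differentiating \eqref{Sball}, we get
$$|\partial_\nu S_\nu(a,b)|\lesssim\frac{s^2\delta+\min(s,h)^2(\delta+s^2/h)}{\delta h}+\frac{s^2}h\lesssim\frac{s^2}\delta.\qedhere$$
\end{proof}

To pass from balls to $D$ we need a localization with quadratic error. We obtain it by the usual device of gluing plurisubharmonic functions; see \cite{FN} for related results.

\begin{lemma}\label{lem:loc}
Let $U$ be open, $f$ holomorphic near $\overline U$, $u=\re f$ and $s>0$. Assume that $u>0$ on $D\cap U$ and $u>2s$ on $D\cap\partial U$. Let $\Psi$ map $D\cap U$ holomorphically into a bounded convex domain $\Omega$. If $x\in D\cap U$ and $u(x)\le s/2$, then
$$\kappa_D(x;X)\ge e^{-3u(x)^2/s^2}\kappa_\Omega(\Psi(x);\Psi'(x)X).$$
\end{lemma}

\begin{proof}
Put $\eps=u(x)/s$. By Lempert's theorem \cite{L}, $\kappa_\Omega$ equals the Carath\'eodory-Reiffen metric of $\Omega$. So it suffices to prove that $\kappa_D(x;X)\ge e^{-3\eps^2}|g'(x)X|$ for each holomorphic $g:D\cap U\to\DD$ with $g(x)=0$. The function
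$$G=\log\max\Big(|g|,\Big|\frac{f-f(x)}{f+\overline{f(x)}}\Big|\Big)-\frac{3\eps u}s$$
is negative and plurisubharmonic on $D\cap U$. Where $u=s$ we have $G\ge\log\frac{1-\eps}{1+\eps}-3\eps>-6\eps$, and where $u\ge2s$ we have $G<-6\eps$. Replace $G$ by $\max(G,-6\eps)$ on $\{u>s\}$ and extend it by $-6\eps$ to $D\setminus U$. The result is negative and plurisubharmonic on $D$. For $\varphi\in\mathcal O(\DD,D)$ with $\varphi(0)=x$, the Schwarz lemma for subharmonic functions yields $G(\varphi(\xi))\le\log|\xi|$. Letting $\xi\to0$ gives $|g'(x)\varphi'(0)|\le e^{3\eps^2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}

We work in coordinates in which $D$ is strongly convex near $p_0$; this changes Euclidean lengths by bounded factors. Let $\delta(x)$ be the distance to $\partial D$ and $\pi(x)$ the nearest boundary point. Near $p_0$ the maps $\pi$ and $p\mapsto n_p$ are Lipschitz. Put
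$$f_p(x)=\langle x-p,n_p\rangle,\qquad u_p=\re f_p,\qquad d=2k_D.$$
Let $d_H$ be the distance of the metric $|d\xi|/\re\xi$ on the right half-plane, so that
\begin{equation}\label{dH}
2\sinh\frac{d_H(a,b)}2=\frac{|a-b|}{\sqrt{\re a\,\re b}}.
\end{equation}

We prove the following stronger statement, which will be needed for Theorem \ref{thm:sharp}. Its case $N=0$ is the local part of Theorem \ref{thm:local}.

\begin{proposition}\label{prop}
Let $z,w\in D$ be close to $p_0$, $0\le\eta\le1$, and let $\gamma:[0,T]\to D$ be an $\eta$-geodesic from $z$ to $w$, parametrized by $d$-arc length. There is $t_0\in[0,T]$ such that
$$\int_{|t-t_0|\ge N}|\gamma'(t)|\,dt\lesssim e^{-N/2}(|z-w|+\eta),\qquad N\ge0.$$
\end{proposition}

\subsection{Preparatory results}

Fix a small ball $U$ centered at $p_0$. There are $0<\lambda\le1\le\Lambda$ such that, for $p\in\partial D$ near $p_0$,
$$B_\Lambda\subset D\cap U\subset B_\lambda$$
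in unitary coordinates centered at $p$ with first coordinate $f_p$. Apply Lemma \ref{lem:loc} with $f=f_p$ and $\Omega=B_\lambda$, and then \eqref{gain}. The exponential factor lowers the first term of \eqref{gain} by $O(|X|^2)$, which the second term absorbs when $u_p$ is small. So there are $c,s_0>0$, independent of $p$, with
\begin{equation}\label{basic}
4\kappa_D(x;X)^2\ge\frac{|\langle X,n_p\rangle|^2}{u_p(x)^2}+\frac{c|X|^2}{u_p(x)}
\end{equation}
on $V_p=\{x\in D\cap U:u_p(x)<s_0\}$. We take $s_0$ so small that $\overline{V_p}\subset U$.

\begin{lemma}\label{lem:loss}
Let $\gamma:[0,t_1]\to D$ be $1$-Lipschitz for $d$, with $z=\gamma(0)$ near $p_0$, and let $p=\pi(z)$. Assume that $\gamma$ lies in $V_p$; this is automatic if $e^{t_1}\delta(z)<s_0$. Then
$$E:=t_1-d_H\big(\delta(z),f_p(\gamma(t_1))\big)\ge0,$$
and
$$|\gamma'(t)|^2\lesssim e^t\delta(z)\ \text{ a.e.},\qquad l(\gamma|_{[0,t]})^2\lesssim E\,\delta(z)(e^t-1).$$
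\end{lemma}

\begin{proof}
Put $\sigma=|(f_p\circ\gamma)'|/u_p(\gamma)$. As long as $\gamma$ stays in $V_p$, \eqref{basic} gives $\sigma\le1$, whence $u_p(\gamma(t))\le e^t\delta(z)$. Thus $\gamma$ cannot leave $V_p$ while $e^t\delta(z)<s_0$. Also by \eqref{basic},
$$c|\gamma'(t)|^2\le u_p(\gamma(t))(1-\sigma^2)\le2e^t\delta(z)(1-\sigma).$$
Since $0\le\int_0^{t_1}(1-\sigma)\le E$, the Cauchy-Schwarz inequality finishes the proof.
\end{proof}

Now let $\gamma$ be as in Proposition \ref{prop}. We may assume $\delta(z)\le\delta(w)$. Put
$$p=\pi(z),\quad q=\pi(w),\quad r=|z-w|,\quad\tau=\im f_p(q),\quad h=\delta(w)+|\tau|+r^2.$$
We have $|p-q|+|n_p-n_q|\lesssim r$ and $|u_p(q)|\lesssim r^2$. The identity $f_p(x)-f_q(x)=f_p(q)+\langle x-q,n_p-n_q\rangle$ therefore gives
\begin{equation}\label{shift}
|f_p(x)-f_q(x)-i\tau|\lesssim r(r+|x-p|).
\end{equation}

We begin with two rough bounds of a known kind (compare \cite{BB,NO}). Let $m=p+Khn_p$. By \eqref{shift}, if $K$ is a large constant and $h$ is small, then $|f_q(m)|\lesssim h$ and $2u_q(m)-\Lambda|m-q|^2\ge h$; the same holds at $p$. Lemma \ref{lem:radius}, applied in the inner balls at $p$ and $q$, gives $e^{d(z,m)}\lesssim h/\delta(z)$ and $e^{d(w,m)}\lesssim h/\delta(w)$. Since $T\le d(z,w)+2$,
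\begin{equation}\label{T}
e^T\delta(z)\delta(w)\lesssim h^2.
\end{equation}
For $t_*=\min(T,\log(h/\delta(z)))$, both $e^{t_*}\delta(z)$ and $e^{T-t_*}\delta(w)$ are thus $\lesssim h$. Lemma \ref{lem:loss}, applied from each end of $\gamma$ up to $t_*$, shows that
\begin{equation}\label{rough}
|\gamma'(t)|\lesssim\sqrt h\,e^{-|t-t_*|/2},\qquad l(\gamma)\lesssim\sqrt h.
\end{equation}
In particular, all of $\gamma$ lies in $V_p\cap V_q$.

Below, $\eps>0$ is a fixed number, small in terms of the constants above, and $z,w$ are so close to $p_0$ that $h<\eps^2$.

\subsection{The tangential case}

If $r^2\ge\eps^2h$, Proposition \ref{prop} follows from \eqref{rough} with $t_0=t_*$.

\subsection{The non-tangential case: one half-plane}

Suppose that $r^2<\eps^2h$ and $\delta(w)\ge\eps h$. By \eqref{shift}, $|f_p(w)|\lesssim h$ and
$$2u_p(w)-\Lambda|w-p|^2\ge2\delta(w)-C(r+h)^2\ge\eps h.$$
So Lemma \ref{lem:radius} applies to $z,w$ in the inner ball at $p$, which we compare with $B_0$. Writing $d_0=d_H(\delta(z),f_p(w))$, we obtain
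$$\sinh d(z,w)\lesssim\frac r{\delta(z)},\qquad\cosh d(z,w)-\cosh d_0\lesssim\frac{r^2}{\delta(z)}.$$
As $d(z,w)\le T\le d(z,w)+2\eta$, it follows that $\delta(z)\sinh T\lesssim r+\eta$, and then
$$\delta(z)(\cosh T-\cosh d_0)\lesssim r^2+\eta\,\delta(z)\sinh T\lesssim(r+\eta)^2.$$
Let $E=T-d_0\in[0,T]$. By \eqref{T}, $e^T\lesssim h/\delta(z)\lesssim u_p(w)/\delta(z)\le e^{d_0}$, so $E\lesssim1$. Therefore
$$\cosh T-\cosh d_0=2\sinh(E/2)\sinh(T-E/2)\gtrsim E(e^T-1).$$
Hence $E\delta(z)(e^T-1)\lesssim(r+\eta)^2$. Since $e^{T-N}-1\le e^{-N}(e^T-1)$, Lemma \ref{lem:loss} gives Proposition \ref{prop} with $t_0=T$.

\subsection{The non-tangential case: two half-planes}

Suppose finally that $r^2<\eps^2h$ and $\delta(w)<\eps h$. Then $h\le2|\tau|\lesssim r$. Put $a=\delta(z)$, $b=\delta(w)+i\tau$ and $\ell=l(\gamma)\ge r$.

\medskip
{\it Step 1}. We claim that
\begin{equation}\label{upper}
T\le d_H(a,b)+Cr^2/h+2\eta.
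\end{equation}
Let $\mu$ be the point of the hyperbolic segment from $a$ to $b$ with $\im\mu=\tau/2$. Then
$$(\re\mu)^2=\frac{\delta(z)^2+\delta(w)^2}2+\frac{\tau^2}4\simeq h^2.$$
Now put $m=p+\mu n_p$. This point is within $O(r)$ of $p,q,z,w$. We have $f_p(m)=\mu$ and, by \eqref{shift}, $\mu':=f_q(m)+i\tau=\mu+O(r^2)$. As $r^2<\eps^2h$, Lemma \ref{lem:radius} applies to $z,m$ at $p$ and to $w,m$ at $q$. For the first pair it gives
$$\cosh d(z,m)\le\cosh d_H(a,\mu)+Cr^2/\delta(z).$$
By \eqref{dH}, $\sinh d_H(a,\mu)\gtrsim h/\delta(z)$. Convexity of $\cosh$ then yields $d(z,m)\le d_H(a,\mu)+Cr^2/h$. Likewise $d(w,m)\le d_H(b,\mu')+Cr^2/h$, while $d_H(\mu,\mu')\lesssim r^2/h$ by \eqref{dH}. Adding these estimates proves \eqref{upper}.

\medskip
{\it Step 2}. We choose the place where $\gamma$ is cut. Since $\im f_p(z)=0$ and $\im f_p(w)=\tau+O(r^2)$, there is $t_0$ with $\im f_p(\gamma(t_0))=\tau/2$. Let
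$$\xi=f_p(\gamma(t_0)),\qquad\xi'=f_q(\gamma(t_0))+i\tau.$$
By \eqref{shift} and \eqref{rough}, $|\xi-\xi'|\lesssim r\ell\lesssim\eps h$. Thus $|\xi-a|\gtrsim h$ and $|\xi'-b|\gtrsim h$. By Lemma \ref{lem:loss}, the numbers
$$E_1=t_0-d_H(a,\xi),\qquad E_2=T-t_0-d_H(b,\xi')$$
are nonnegative. Consequently,
$$e^{t_0}\delta(z)\ge e^{d_H(a,\xi)}\delta(z)\ge\max\Big(\re\xi,\frac{|\xi-a|^2}{\re\xi}\Big)\gtrsim h,$$
and the analogous inequalities hold for $e^{T-t_0}\delta(w)$ and $\xi'$. Comparing their product with \eqref{T}, we conclude that
\begin{equation}\label{top}
e^{t_0}\delta(z)\simeq e^{T-t_0}\delta(w)\simeq\re\xi\simeq\re\xi'\simeq h.
\end{equation}

\medskip
{\it Step 3}. By \eqref{dH} and \eqref{top}, $d_H(\xi,\xi')\lesssim r\ell/h$. So \eqref{upper} and $h\lesssim r\le\ell$ give
$$E_1+E_2\le T-d_H(a,b)+d_H(\xi,\xi')\lesssim\frac{\ell(r+\eta)}h.$$
Applying Lemma \ref{lem:loss} to the two halves of $\gamma$ and using \eqref{top}, we get
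$$\Big(\int_{|t-t_0|\ge N}|\gamma'|\Big)^2\lesssim e^{-N}\ell(r+\eta).$$
For $N=0$ this says that $\ell\lesssim r+\eta$. Substituting this back completes the proof of Proposition \ref{prop}.\qed

\subsection{The global statement}

Assume that all boundary points are strongly convexifiable, and write $\delta_D=\dist(\cdot,\partial D)$. By compactness, there is $c_0>0$ such that \eqref{GH} holds when $|z-w|<c_0$ and $\delta_D(z)<2c_0$. If $|z-w|<c_0$ and $\delta_D(z)\ge2c_0$, then $l(\gamma)\lesssim k_D(z,w)+\eta\lesssim|z-w|+\eta$.

It remains to see that $l(\gamma)\lesssim1$ for arbitrary $z,w$. The inner balls give
$$T\le\log\frac1{\delta_D(z)}+\log\frac1{\delta_D(w)}+C.$$
Lemma \ref{lem:loss}, used in finitely many charts, provides $c_1>0$ such that the part of $\gamma$ with $t\le\log(c_1/\delta_D(z))$ has bounded Euclidean length. The same holds at the other end. What is left has bounded $d$-length, hence bounded Euclidean length.\qed

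\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\subsection{Osculating balls}

Let $p$ be a $\mathcal C^2$-smooth strongly pseudoconvex point, and $L_2,\dots,L_n>0$ the eigenvalues of the Levi form of a defining function with $|\nabla\rho(p)|=2$. Take unitary coordinates $x$ centered at $p$ which diagonalize the Levi form and satisfy $n_p=e_1$. After multiplying $\rho$ by a real affine function equal to $1$ at $p$, its complex Hessian at $p$ is $|x_1|^2+\sum L_j|x_j|^2$. For a suitable holomorphic quadratic form $Q$, the coordinates
\begin{equation}\label{normal}
\zeta=(x_1+Q(x),\sqrt{L_2}\,x_2,\dots,\sqrt{L_n}\,x_n)
\end{equation}
give $\rho=-2\re\zeta_1+|\zeta|^2+o(|\zeta|^2)$. All bounds here are uniform for $p$ near $p_0$.

For $0<\eps\le1/2$ there is thus a ball $W$ about $\zeta=0$, of radius independent of $p$, with $B_{1+\eps}\cap W\subset D\cap W\subset B_{1-\eps}$. Apply Lemma \ref{lem:loc} with $f=\zeta_1$, once to $D$ with $\Omega=B_{1-\eps}$, and once to $B_{1+\eps}$ with $\Omega=B_{1+\eps}\cap W$. We obtain $A=A(\eps)$ such that, for small $u=\re\zeta_1$,
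\begin{equation}\label{sandwich}
e^{-Au^2}\kappa_{B_{1-\eps}}\le\kappa_D\le e^{Au^2}\kappa_{B_{1+\eps}}.
\end{equation}
The left inequality holds in $D\cap W$, and the right one in $B_{1+\eps}\cap W$.

\subsection{Curves of bounded Kobayashi length}

\begin{lemma}\label{lem:arc}
Consider a sequence of $\eta$-geodesics $\gamma$ of $k_D$-length at most $N$, whose endpoints $z\ne w$ tend to $p_0$, with $\eta=o(|z-w|)$. Let $a,b$ be the images of $z,w$ in the coordinates \eqref{normal} at the boundary point nearest to $z$, and $\Gamma_0$ the geodesic of $B_{1-\eps}$ from $a$ to $b$. For each small $\eps$, eventually
$$\Big|\frac{l(\gamma)}{|z-w|}-\frac{l(\Gamma_0)}{|a-b|}\Big|\le C_N\sqrt\eps,$$
where $C_N$ does not depend on $\eps$.
\end{lemma}

\begin{proof}
Write $r=|z-w|\simeq|a-b|$ and $\delta=\delta_D(z)$, so $a=\delta e_1+O(\delta^2)$. Implied constants may depend on $N$, but not on $\eps$ unless so marked. By Theorem \ref{thm:local}, $l(\gamma)\to0$. Hence $\Gamma=\zeta\circ\gamma$ is eventually defined and, by \eqref{sandwich}, its Kobayashi length $L$ in $B_{1-\eps}$ is at most $2N$.

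The dilation $\Theta(\zeta)=(\zeta_1/\delta,\zeta'/\sqrt\delta)$ maps $B_\lambda$ onto
$$\{2\re\zeta_1>\lambda(\delta|\zeta_1|^2+|\zeta'|^2)\},$$
and $\Theta(a)\to e_1$. With their Kobayashi metrics, these domains are complete, simply connected Riemannian manifolds of negative curvature. By \eqref{kball}, the metrics depend smoothly on $\lambda\in[1/2,3/2]$ and $\delta\ge0$, including $\delta=0$. Therefore the exponential maps at $\Theta(a)$ are uniformly bounded in $\mathcal C^2$ on bounded sets, and at bounded $k_{B_\lambda}$-distance from $a$ we have
\begin{equation}\label{box}
|\zeta_1|+|\zeta|^2\lesssim\delta,\qquad\beta_\lambda(\zeta)\simeq\delta.
\end{equation}

In particular, $\beta_{1+\eps}(b)=\beta_{1-\eps}(b)-2\eps|b|^2\gtrsim\delta$ for small $\eps$. Let $k_\pm=k_{B_{1\pm\eps}}(a,b)$. Since $\sinh^2t-t^2$ increases for $t\ge0$, Lemma \ref{lem:radius} with $h=\delta$ gives
$$k_+\lesssim\min(1,r/\delta),\qquad k_+^2-k_-^2\lesssim\eps r^2/\delta.$$
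Use \eqref{sandwich} and \eqref{box} along $\Gamma$ and along the geodesic of $B_{1+\eps}$ from $a$ to $b$. This yields $L\le(1+O_\eps(\delta^2))(k_++\eta)$. As $\eta=o(r)$, eventually
$$L^2-k_-^2\le k_+^2-k_-^2+o(r^2/\delta)\lesssim\eps r^2/\delta.$$

Parametrize $\Gamma$ and $\Gamma_0$ on $[0,1]$ with constant speed in $B_{1-\eps}$. Write $\Theta\circ\Gamma=\exp_{\Theta(a)}v$ and $V=v(1)$, so that $\Theta(\Gamma_0(t))=\exp_{\Theta(a)}(tV)$. In nonpositive curvature the inverse of the exponential map is $1$-Lipschitz. Thus $\|v'\|\le L$, while $\|V\|=k_-$, and
$$\int_0^1\|v'-V\|^2=\int_0^1\|v'\|^2-\|V\|^2\le L^2-k_-^2.$$
The $\mathcal C^2$ bounds on the exponential map and $\|\Theta^{-1}\|\le\sqrt\delta$ now give
$$\int_0^1|\Gamma'-\Gamma_0'|\lesssim\sqrt\delta\,(L^2-k_-^2)^{1/2}\lesssim\sqrt\eps\,r.$$

Finally, let $M$ be the differential of $\zeta^{-1}$ at $0$. Then $l(\gamma)=(1+o(1))l(M\Gamma)$ and $r=(1+o(1))|M(a-b)|$. The curve $\Gamma_0$ lies in a complex line, on which $M$ is a similarity. Hence $l(M\Gamma_0)/|M(a-b)|=l(\Gamma_0)/|a-b|$, and the lemma follows.
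\end{proof}

\subsection{End of the proof}

The curve $\Gamma_0$ is a hyperbolic segment in a disc, so $l(\Gamma_0)\le\frac\pi2|a-b|$. Thus $\limsup l(\gamma)/|z-w|\le\pi/2$ for sequences as in Lemma \ref{lem:arc}.

For a general sequence fix a large $N$ and keep only the subarc $|t-t_0|\le N$ of Proposition \ref{prop}. This changes both the length and the distance between the endpoints by $O(e^{-N/2}|z-w|)$, and Lemma \ref{lem:arc} applies to the subarcs. Letting $N\to\infty$ gives the upper bound $\pi/2$.

For the lower bound fix $y>0$ and take $z=p_0+\delta n_{p_0}$, $w=p_0+(1+iy)\delta n_{p_0}$. As $\delta\to0$, an inner tangent disc shows that $k_D(z,w)$ stays bounded. The points $a,b$ lie on the $\zeta_1$-axis, and $l(\Gamma_0)/|a-b|$ tends to the ratio of arc to chord for the hyperbolic segment from $1$ to $1+iy$ in the right half-plane. By Lemma \ref{lem:arc}, so does $l(\gamma_{z,w})/|z-w|$. This ratio tends to $\pi/2$ as $y\to\infty$.\qed

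\section{Proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:local}, strong pseudoconvexity implies \eqref{GH}. Conversely, assume \eqref{GH}.

\medskip
{\bf Claim 1.} $D$ is pseudoconvex.

\begin{proof}
We use two estimates of the type found in \cite{Kr,DNT,NT}, and include their short proofs. The first is that, for $x$ near $\partial D$ with nearest boundary point $q$ and $\delta=\delta_D(x)$,
\begin{equation}\label{krantz}
|\langle X,n_q\rangle|\lesssim\delta^{1/2}|X|+\delta^{3/4}\kappa_D(x;X).
\end{equation}
Let $\varphi\in\mathcal O(\DD,D)$, $\varphi(0)=x$, $\varphi'(0)=Y$. An exterior tangent ball gives $\re\langle y-q,n_q\rangle\ge-C|y-q|^2$ on $D$. Hence, for $|\xi|\le s\le1/2$,
$$\re\langle\varphi(\xi)-q,n_q\rangle\ge-C(\delta^2+s^2|Y|^2+s^4).$$
The gradient estimate for positive harmonic functions gives $s|\langle Y,n_q\rangle|\lesssim\delta+s^2|Y|^2+s^4$. With $s=\sqrt\delta/(|Y|+\delta^{1/4})$ we get $|\langle Y,n_q\rangle|\lesssim\delta^{1/2}|Y|+\delta^{3/4}$, and \eqref{krantz} follows by homogeneity.

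Now suppose that the Levi form at $p$ is negative on a complex tangent vector $v$. For a suitable $\alpha\in\C$ and defining function $\rho$, the map $\sigma(\zeta_1,\zeta_2)=p+(\zeta_1+\alpha\zeta_2^2)n_p+\zeta_2v$ satisfies
$$\rho\circ\sigma\le-\re\zeta_1+C|\zeta_1|^2-c|\zeta_2|^2$$
near $0$. So for small $t>0$ the discs $\sigma(t+\sqrt{ct}\,\xi,\xi)$ and $\sigma(2t-\sqrt{ct}\,\xi,\xi)$ lie in $D$ for $|\xi|<r_0$, with $r_0$ independent of $t$. They meet at $\xi=\frac12\sqrt{t/c}$. This proves the second estimate: $k_D(z,w)\lesssim\sqrt t$ for $z=p+tn_p$ and $w=p+2tn_p$.

Choose $\gamma$ from $z$ to $w$ with $\int\kappa_D(\gamma;\gamma')\le k_D(z,w)+t$. By \eqref{GH}, $l(\gamma)\lesssim t$. Integrating \eqref{krantz} along $\gamma$ until $\delta_D$ first reaches $2t$, we find $t\lesssim t^{3/2}+t^{5/4}$, which is false for small $t$.
\end{proof}

{\bf Claim 2.} The Levi eigenvalues $L_j$ have a positive lower bound on the set of strongly pseudoconvex points.

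\begin{proof}
At such a point use the coordinates \eqref{normal}, and \eqref{sandwich} with $\eps=1/2$. Let $\gamma$ correspond to the broken line with vertices $te_1$, $2te_1+te_j$, $3te_1$, parametrized by $u=\re\zeta_1\in[t,3t]$. By \eqref{kball}, for small $t$ its speed in $B_{3/2}$ is at most $1/(2u)+C_0$, with $C_0$ absolute. So its $\kappa_D$-length is at most $\frac12\log3+2C_0t+O(t^2)$.

Any curve joining the endpoints $z,w$ of $\gamma$ has an initial arc in $W\cap\{u\le3t\}$ along which $u$ goes from $t$ to $3t$. By \eqref{sandwich} and \eqref{gain}, $k_D(z,w)\ge\frac12\log3-O(t^2)$. Thus $\gamma$ is a $3C_0t$-geodesic for small $t$. In the original coordinates, $|z-w|=(2+o(1))t$ and $l(\gamma)\ge2t/\sqrt{L_j}$. Now \eqref{GH} gives $2/\sqrt{L_j}\le C(2+3C_0)$.
\end{proof}

The set of strongly pseudoconvex points is open in $\partial D$, and nonempty because $D$ is bounded. It is closed by Claim 2. By Claim 1 and the Hartogs extension theorem, $\partial D$ is connected. Hence $D$ is strongly pseudoconvex.\qed

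\section{Proof of Theorem \ref{thm:ex}}

\subsection{The strongly pseudoconvex example}

Fix $\eps>0$ so small that $\frac19\log\frac1{4\eps}>3$. Let $\vartheta$ be a smooth convex function equal to $|t|$ for $|t|\ge\eps$, and put $\widetilde{\max}(x,y)=\frac12(x+y+\vartheta(x-y))$. The function
$$\psi(\xi)=\eps|\xi|^2+\widetilde{\max}\big((1-\eps)|\xi|^2,\,1+\eps\log|\xi|\big)$$
is smooth on $\C$ and satisfies $\Delta\psi\ge4\eps$. The difference $\chi=\psi-|\xi|^2$ is nonnegative and supported in an annulus $s\le|\xi|\le2$ with $0<s<1$. Take $0<\theta<s/2$ and set
$$\phi(\xi)=|\xi|^2+\sum_{j\in\mathbb Z}\theta^{2j}\chi(\theta^{-j}\xi).$$
The terms of the sum have disjoint supports. Hence $\phi\in\mathcal C^{1,1}$, $\Delta\phi\ge4\eps$, $\phi(\theta\xi)=\theta^2\phi(\xi)$, and
\begin{equation}\label{phi}
\phi\le1+2\eps\ \text{ on }\DD,\qquad\phi-1\ge\max(\eps\log|\xi|,2\log|\xi|)\ \text{ on }\C.
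\end{equation}
Let $\rho=|z_1|^2-\re z_1+\phi(z_2)$ and $D=\{\rho<0\}$. The radial derivative of $\phi$ is positive off $0$, so $d\rho\ne0$ on $\partial D$. Up to a translation, $D$ is a bounded pseudoconvex complete Reinhardt domain. Such domains are Kobayashi complete \cite{P}, so geodesics exist.

For $t=\theta^j$, the map $(z_1,z_2)\mapsto(z_1/t^2,z_2/t)$ sends $D$ onto
$$D_t=\{t^2|z_1|^2+\phi(z_2)<\re z_1\}.$$
Let $Z=(1+3\eps,1/2)$ and $W=(2,1/2)$. For small $t$, $D_t$ contains the discs $\{1+3\eps\}\times\DD$, $\{|z_1-2|<2\}\times\{0\}$ and $\{2\}\times\DD$. Therefore $k_{D_t}(Z,W)\le3\tanh^{-1}(1/2)<2$.

We claim that
\begin{equation}\label{slow}
\kappa_{D_t}(z;X)\ge\frac{|X_1|}{9(|\re z_1-1|+\eps)}\qquad\text{if }|z_2|>1/4.
\end{equation}
Let $\varphi$ map a neighborhood of $\overline\DD$ holomorphically into $D_t$, with $\varphi(0)=z$. Put $g=\re\varphi_1-1$, and let $v$ be the Poisson integral of $\log|\varphi_2|$. Then $v(0)\ge\log|z_2|>-2$. By \eqref{phi}, the harmonic functions $g-\eps v$ and $g-2v$ are nonnegative, so their gradients at $0$ are at most twice their values there. From $(2-\eps)g=2(g-\eps v)-\eps(g-2v)$ we get
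$$(2-\eps)|\varphi_1'(0)|\le(4+2\eps)g(0)+16\eps,$$
which implies \eqref{slow}.

By \eqref{slow}, a curve from $Z$ to $W$ inside $\{|z_2|>1/4\}$ has Kobayashi length at least $\frac19\log\frac{1+\eps}{4\eps}>3$. So every geodesic from $Z$ to $W$ meets $\{|z_2|\le1/4\}$. The corresponding geodesic in $D$ has Euclidean length at least $t/2$, while its endpoints are at most $t^2$ apart. This proves (a).

\subsection{The strongly convex examples}

We construct a domain which retracts onto an oscillating graph. Let $m_0$ be large, and let $1\ge t_1>t_2>\dots>0$ satisfy $t_{j+1}\le t_j/2$. For $|\arg\xi|<\pi$ put
$$m(\xi)=m_0+\sum_j\frac{t_j}{t_j+\xi},\qquad b(\xi)=\xi m(\xi),\qquad G(\xi)=b(\xi)\sin\log\xi.$$
The sum is allowed to be empty. For $t>0$, the function $m$ is nonincreasing and
$$m(t)\le m_0+2+\#\{j:t_j>t\},\qquad|tm'(t)|+|t^2m''(t)|\le12.$$
So, for large $m_0$, both $b(t)$ and $tm(t)^2$ increase, and the real Hessian of $b(|\xi|)^2$ has its eigenvalues between $m(|\xi|)^2$ and $3m(|\xi|)^2$. For $|\arg\xi|\le5\pi/6$ we have $|t_j+\xi|\gtrsim t_j+|\xi|$, whence $|G(\xi)|\lesssim b(|\xi|)$. The Cauchy estimates give $|G^{(k)}(\xi)|\lesssim b(|\xi|)|\xi|^{-k}$ for $k\le2$ and $|\arg\xi|\le2\pi/3$.

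Take smooth cutoffs $0\le\chi_1,\chi_2\le1$, with $\chi_1=1$ on $[-\pi/2,\pi/2]$ and supported in $(-2\pi/3,2\pi/3)$, and $\chi_2=1$ on $\overline\DD$ and supported in $2\DD$. For large $R$ and $K$ define
\begin{gather*}
P=\chi_1(\arg z_1)\,\chi_2\Big(\frac{z_2}{Rb(|z_1|)}\Big)\big(|z_2-G(z_1)|^2-|z_2|^2\big),\\
\rho=Kb(|z_1|)^2-\re z_1+|z_2|^2+P,
\end{gather*}
with $P=b=0$ when $z_1=0$. Abbreviate $b=b(|z_1|)$ and $m=m(|z_1|)$. On the support of $P$ we have $|z_2|\le2Rb$, so the real derivatives satisfy
$$|\nabla_{z_1}^i\nabla_{z_2}^kP|\le CRb^2|z_1|^{-i}(Rb)^{-k},\qquad i+k\le2,$$
with $C$ independent of $R$. Thus $\rho\in\mathcal C^1(\C^2)$, and off $\{z_1=0\}$ its real Hessian is at least
$$(K-CR)m^2|X_1|^2-Cm|X_1||X_2|+(2-C/R)|X_2|^2.$$
This is at least $|X|^2$ if we choose first $R$ and then $K$ large. So $\rho$ is strongly convex and defines a bounded domain $D$.

The function $Kb^2+P$ has gradient $O(|z_1|m^2)$ and Hessian $O(m^2)$. For $s=|x-y|$, use the first bound if $|x_1|\le2s$ and the second otherwise. This gives
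\begin{equation}\label{modulus}
|\nabla\rho(x)-\nabla\rho(y)|\lesssim s\,m(s)^2.
\end{equation}

Let $\Omega=\{\xi:Kb(|\xi|)^2<\re\xi\}$. This is a convex domain in the right half-plane, symmetric about the real axis and containing all small positive numbers. In particular, its real segments are geodesics. The function $|z_2|^2+P$ is a convex combination of $|z_2|^2$ and $|z_2-G(z_1)|^2$, so it is nonnegative, and it vanishes on the graph of $G$ over $\Omega$. Hence $z\mapsto z_1$ maps $D$ into $\Omega$ and has the holomorphic right inverse $\xi\mapsto(\xi,G(\xi))$. It follows that
$$\gamma_k(t)=(t,G(t)),\qquad e^{-\pi(k+1)}\le t\le e^{-\pi k},$$
is a geodesic of $D$ for large $k$. The function $G$ vanishes at both ends of this interval, and $|G(t)|=tm(t)$ at $t=e^{-\pi(k+1/2)}$. So the endpoints $z_k,w_k$ satisfy
$$l(\gamma_k)\ge e^{-\pi/2}m(e^{-\pi k})\,|z_k-w_k|.$$

For (c), take the empty sum and $m_0\ge e^{\pi/2}M$; then $\rho\in\mathcal C^{1,1}$ by \eqref{modulus}. For (b), choose infinitely many $t_j$ with $\omega(t)/t\ge j^2$ for $t\le t_j$. Then $m(t)\to\infty$ and $tm(t)^2\lesssim\omega(t)$ as $t\to0$, so $\rho\in\mathcal C^{1,\omega}$ by \eqref{modulus}.\qed

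\end{document}
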